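\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathscr O}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Regional observability of waves by the multiplier method}
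\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dehman, Ervedoza and Zuazua proved that Dirichlet waves with initial data supported in a region $\overline{\OO}$ are observable from $(0,T)\times\omega$, provided every ray issued from $\overline{\OO}$ enters $\omega$ before time $T$. Their argument rests on the Melrose--Sj\"ostrand theorem on propagation of singularities.

We give a short proof that needs no propagation theorem, pseudodifferential calculus or defect measure. An escape function is obtained by mollifying the indicator function of a reachable set. After polynomial approximation it becomes a differential multiplier, and the estimate follows by integrating by parts and completing squares.

The proof also covers boundary observation and allows contacts of infinite order with the boundary. For $\OO=\Omega$ it gives the Bardos--Lebeau--Rauch theorem for the Dirichlet problem.
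\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and first results}

\subsection{Problem formulation}

Throughout, $\Omega\subset\R^n$ is a bounded connected open set with $\mathscr C^\infty$ boundary, and $A(x)=(a_{ij}(x))$ is a smooth, real, symmetric, positive definite matrix defined near $\overline\Omega$. We write $\Delta_A=\operatorname{div}(A\nabla\,\cdot)$, $P=\partial_t^2-\Delta_A$ and $\LL=\R\times\Omega$, and study
\begin{equation}\label{wave}
Pu=0\ \text{ in }\LL,\qquad u=0\ \text{ on }\partial\LL,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
The question is whether $(u_0,u_1)$ can be estimated by the values of $u$ on $\omega_T=(0,T)\times\omega$.

There are two classical approaches. The multiplier method \cite{Lions} uses only integration by parts, but its first-order multipliers do not reach the sharp geometric condition; see \cite{Miller}. The microlocal method of Bardos, Lebeau and Rauch \cite{BLR} does reach it: it suffices that every ray meet $\omega_T$. Here a \emph{ray} is a generalized bicharacteristic parametrized by time (Definition~\ref{def:ray}). This method relies on the Melrose--Sj\"ostrand theorem \cite{MS}, \cite[Chapter 24]{Hor}, or on its analogues for defect measures \cite{Lebeau,BDLR}.

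Dehman, Ervedoza and Zuazua \cite{DEZ} showed that, for data supported in $\overline{\OO}$, only the rays issued from $\overline{\OO}$ matter. Our purpose is to prove their theorem by the multiplier method.

\subsection{Main results}

\begin{theorem}[\cite{DEZ}]\label{thm:int}
Let $T>0$, let $\OO\subset\Omega$ be a non-empty open set, and let $\omega$ be a non-empty relatively open subset of $\overline\Omega$. Suppose that every ray with $x(0)\in\overline{\OO}$ meets $\omega_T$. Then there is $C>0$ such that the solutions of \eqref{wave} with $\supp(u_0,u_1)\subset\overline{\OO}$ satisfy
\begin{align}
\|(u_0,u_1)\|_{L^2\times H^{-1}}&\leq C\|u\|_{L^2(\omega_T)}
&&\text{if }(u_0,u_1)\in L^2(\Omega)\times H^{-1}(\Omega),\label{obs0}\\
\|(u_0,u_1)\|_{H^1_0\times L^2}&\leq C\|\partial_tu\|_{L^2(\omega_T)}
&&\text{if }(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega).\label{obs1}
\end{align}
\end{theorem}

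\begin{remark}
Any non-empty open subset of $\Omega$ is an admissible $\omega$, and $\overline{\OO}$ may touch $\partial\Omega$. The standing assumption of \cite{DEZ}, that geodesics have no contact of infinite order with $\partial\Omega$, is not used. Without it, several rays may leave the same point in the same direction, and the hypothesis concerns all of them, as in \cite{BDLR}.
\end{remark}

The boundary version, also from \cite{DEZ}, needs only three small changes in the proof.

\begin{theorem}[\cite{DEZ}]\label{thm:bdy}
Let $T$ and $\OO$ be as above, and let $\Gamma\subset\partial\Omega$ be non-empty and relatively open. Suppose that every ray with $x(0)\in\overline{\OO}$ meets $\Gamma_T=(0,T)\times\Gamma$ at a nondiffractive point. Then there is $C>0$ such that
\[
\|(u_0,u_1)\|_{H^1_0\times L^2}\leq C\|\partial_nu\|_{L^2(\Gamma_T)}
\]
for all $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ supported in $\overline{\OO}$.
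\end{theorem}

\subsection{Methodology of proof}

The proof has three steps.
\begin{itemize}
\item By finite speed of propagation, $u$ vanishes near $\{0\}\times(\overline\Omega\setminus\overline{\OO})$. Adding this region to $\omega_T$ gives a set $Q$ met by \emph{all} rays. By compactness and uniqueness, it then suffices to prove observability from $Q$ with a lower-order remainder.
\item We construct an escape function: a smooth function on phase space which goes from $1$ to $0$ as time passes, yet cannot decrease along rays outside $Q$.
\item We approximate this function by a polynomial in $\xi$, and turn the polynomial into a multiplier by substituting $-\nabla_x\partial_t^{-1}$ for $\xi$. Up to small errors, both the interior term and the boundary term are sums of squares.
\end{itemize}
The facts about partial differential equations that we take for granted are well-posedness, finite speed of propagation, elliptic regularity, Rellich's inequality \eqref{rellich} and elliptic unique continuation.

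Several ideas are borrowed. Using an escape function, monotone along rays and at reflections, as the symbol of a higher-order multiplier is the strategy of Morawetz, Ralston and Strauss \cite{MRS} for nontrapping obstacles; Miller \cite{Miller} discusses it in control theory. Division by the symbol at the boundary is used as in G\'erard and Leichtnam \cite{GL}. Describing reflections by a nonnegative reaction measure comes from mechanics \cite{Sch,BP}. Enlarging a dynamics before smoothing is standard in converse Lyapunov theory \cite{CLS,BS}.

The compactness-uniqueness argument is that of \cite{BLR}, in the space-time form of Le Rousseau, Lebeau, Terpolilli and Tr\'elat \cite{LLTT}. After the first step, Theorem~\ref{thm:int} could be deduced from the main theorem of \cite{LLTT} when there is no contact of infinite order, but that theorem again rests on microlocal propagation. The contribution of this note is the direct proof in Sections~\ref{sec:geo} and~\ref{sec:mult}, which replaces that theory.

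\subsection{Outline}

Section~\ref{sec:proofs} reduces the theorems to estimates with a remainder. Section~\ref{sec:geo} constructs the escape function, and Section~\ref{sec:mult} proves the estimates. Section~\ref{sec:end} comments on the scope of the method.

\section{Proofs of the main results}\label{sec:proofs}

It suffices to treat real solutions. Let $\Lambda=(-\Delta_A)^{1/2}$, with Dirichlet conditions, and let $\HH^s$ be the space of solutions for which the conserved quantity
\[
\|u\|_s^2=\|\Lambda^su(t)\|_{L^2(\Omega)}^2+\|\Lambda^{s-1}\partial_tu(t)\|_{L^2(\Omega)}^2
\]
is finite. Thus $\HH^0$ corresponds to data in $L^2\times H^{-1}$, and $\HH^1$ to data in $H^1_0\times L^2$. The embedding $\HH^0\subset\HH^{-1}$ is compact. The map $\partial_t$ is an isometry from $\HH^s$ onto $\HH^{s-1}$; its inverse is denoted by $\partial_t^{-1}$.

\subsection{Proof of Theorem \ref{thm:int}}\label{sec:int}

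The following estimate is proved in Section~\ref{sec:relaxed}.

\begin{proposition}\label{prop:relaxed}
Let $Q$ be a relatively open subset of $\overline{\LL}$ that is met by every ray. There are $\chi\in\mathscr C_c^\infty(Q)$ and $C>0$ such that
\begin{equation}\label{relaxed}
\|u\|_0\leq C\big(\|\chi u\|_{L^2(\LL)}+\|u\|_{-1}\big),\qquad u\in\HH^0.
\end{equation}
\end{proposition}

Let $v^2$ be the maximum of $\|A(x)\|$ on $\overline\Omega$, with $v>0$, and put
\[
Q_0=\{(t,x)\in\overline{\LL}:\ \dist(x,\overline{\OO})>v|t|\},\qquad Q=\omega_T\cup Q_0.
\]
A ray meets $\omega_T$ if $x(0)\in\overline{\OO}$, and meets $Q_0$ at $t=0$ otherwise. So \eqref{relaxed} holds for this bounded set $Q$.

\begin{lemma}\label{lem:uc}
The space $\NN=\{u\in\HH^0: u=0\text{ on }Q\}$ is trivial.
\end{lemma}

\begin{proof}
By \eqref{relaxed} and the compact embedding, $\NN$ has finite dimension. Let $u\in\NN$. For small $h$, the solution $u^h=(u(\cdot+h)-u)/h$ vanishes on $\supp\chi$, so
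\[
\|u^h\|_0\leq C\|u^h\|_{-1}\leq C\|u\|_0 .
\]
Hence $\partial_tu\in\HH^0$, and $\partial_t$ maps $\NN$ into itself. If $\NN\neq\{0\}$, this map has a complex eigenvector $e^{\mu t}\varphi(x)$. Then $\Delta_A\varphi=\mu^2\varphi$ in the connected set $\Omega$, and $\varphi$ vanishes on the non-empty open set $\omega\cap\Omega$. By Aronszajn's unique continuation theorem \cite{Aron}, $\varphi=0$, a contradiction.
\end{proof}

It follows that $\|u\|_0\leq C\|u\|_{L^2(Q)}$ on $\HH^0$. Otherwise there would be $u_k$ with $\|u_k\|_0=1$ and $\|u_k\|_{L^2(Q)}\to0$. All weak limit points of $(u_k)$ lie in $\NN=\{0\}$, so $\|u_k\|_{-1}\to0$, contradicting \eqref{relaxed}.

If the data are supported in $\overline{\OO}$, then $u=0$ on $Q_0$ by finite speed of propagation.\footnote{For data in $L^2\times H^{-1}$ this follows from the finite-energy case by transposition. If $\phi\in\mathscr C_c^\infty(\Omega)$ is supported in $\{\dist(x,\overline{\OO})>v|t|\}$, then $\cos(t\Lambda)\phi$ and $\Lambda^{-1}\sin(t\Lambda)\phi$ lie in $H^1_0$ and vanish near $\overline{\OO}$. Their pairings with $u_0$ and $u_1$ are therefore zero.} This proves \eqref{obs0}. Estimate \eqref{obs1} is \eqref{obs0} applied to $\partial_tu$, whose data $(u_1,\Delta_Au_0)$ are supported in $\overline{\OO}$. \qed

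\subsection{Proof of Theorem \ref{thm:bdy}}

The map $u\mapsto\partial_n\partial_t^{-1}u$ extends continuously from $\HH^0$ to $L^2_{\rm loc}(\partial\LL)$ by Lemma~\ref{lem:trace}, and it commutes with time translations. We use the following variant of Proposition~\ref{prop:relaxed}, proved in Section~\ref{sec:bdy}.

\begin{proposition}\label{prop:bdy}
Let $Q\subset\overline{\LL}$ and $\Sigma\subset\partial\LL$ be relatively open. Suppose that every ray meets $Q$, or meets $\Sigma$ at a nondiffractive point. There are $\chi\in\mathscr C_c^\infty(Q)$, $\chi_1\in\mathscr C_c^\infty(\Sigma)$ and $C>0$ such that
\[
\|u\|_0\leq C\big(\|\chi u\|_{L^2(\LL)}+\|\chi_1\partial_n\partial_t^{-1}u\|_{L^2(\partial\LL)}+\|u\|_{-1}\big),\qquad u\in\HH^0.
\]
\end{proposition}

Take $Q=Q_0$ and $\Sigma=\Gamma_T$, and repeat Section~\ref{sec:int} with
\[
\NN=\{u\in\HH^0:\ u=0\text{ on }Q_0,\ \ \partial_n\partial_t^{-1}u=0\text{ on }\Gamma_T\}.
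\]
The eigenfunction $\varphi$ now has zero Cauchy data on $\Gamma$. Its extension by zero across a small piece of $\Gamma$ solves the same equation, so again $\varphi=0$. We obtain
\[
\|u\|_0\leq C\big(\|u\|_{L^2(Q_0)}+\|\partial_n\partial_t^{-1}u\|_{L^2(\Gamma_T)}\big),\qquad u\in\HH^0.
\]
Apply this to the time derivative of the solution in Theorem~\ref{thm:bdy}, which vanishes on $Q_0$. \qed

\section{Some geometric facts: rays and escape functions}\label{sec:geo}

\subsection{Generalized bicharacteristic rays}

Set $|\xi|_x^2=\xi\cdot A(x)\xi$. Fix $z\in\mathscr C^\infty(\R^n)$, positive in $\Omega$ and equal near $\partial\Omega$ to the signed distance to $\partial\Omega$ for the metric $A^{-1}$. Then $\nu=\nabla z$ satisfies $|\nu|_x=1$ on $\partial\Omega$. On the space of points $\rho=(t,x,\xi)$ we use the functions
\[
p=|\xi|_x^2-1,\qquad \zeta=\nu\cdot A\xi,\qquad \xi'=\xi-\zeta\nu,
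\]
and the vector fields
\[
H=\partial_t+A\xi\cdot\nabla_x-\tfrac12\nabla_x|\xi|_x^2\cdot\nabla_\xi,\qquad N=\nu(x)\cdot\nabla_\xi .
\]
The field $H$ generates free motion, and $N$ is the inward push of the wall. We have $Hz=\zeta$, and
\begin{equation}\label{bdyid}
N\zeta=1,\qquad N\xi'=0,\qquad p=\zeta^2+|\xi'|_x^2-1\qquad\text{when }x\in\partial\Omega .
\end{equation}
Finally, let
\[
S=\{\rho: x\in\overline\Omega,\ |\xi|_x=1\},\qquad B=\{\rho:x\in\partial\Omega,\ |\xi|_x\leq1\},
\]
and let $S_Q$ be the closed set of points of $S$ with $(t,x)\notin Q$.

\begin{definition}\label{def:ray}
A \emph{ray} is a curve $\rho(t)=(t,x(t),\xi(t))\in S$, $t\in\R$, with $x$ continuous, such that at each time $t$ one of the following holds.
\begin{enumerate}
\item $x(t)\in\Omega$ and $\dot\rho=H$.
\item $x(t)\in\partial\Omega$, $\zeta=0$ and $\dot\rho=H+\max(-H\zeta,0)\,N$.
\item $t$ is isolated in $\{s:x(s)\in\partial\Omega\}$, the limits $\rho(t\pm)$ exist and have the same $\xi'$, and $\zeta(t+)=-\zeta(t-)>0$.
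\end{enumerate}
A boundary point of a ray is \emph{nondiffractive} if it is of type (3), or if the integral curve of $H$ through it lies outside $\overline\Omega$ at arbitrarily close times.
\end{definition}

These are the generalized bicharacteristics of $p_A=|\xi|_x^2-\tau^2$ with $\tau=-1$, as defined in \cite[Section 24.3]{Hor} and \cite[Section 3.2]{DEZ}. Indeed, there $H_{p_A}=2H$, and the diffractive set is $\{z=\zeta=0,\ H\zeta>0\}$. At the other glancing points, the gliding field $H_{p_A}+(H_{p_A}^2z/H_z^2p_A)H_z$ equals $2(H-(H\zeta)N)$.

The three cases are encoded in a single equation.

\begin{lemma}\label{lem:ode}
Let $\rho(t)=(t,x(t),\xi(t))$, $t\in\R$, be right-continuous and locally of bounded variation, with values in $S$. Suppose that
\begin{equation}\label{mde}
\dd\rho=H(\rho)\,\dd t+N(x)\,\dd\lambda,
\end{equation}
where $\lambda\geq0$ is a Radon measure supported in $Z=\{t:x(t)\in\partial\Omega\}$. Then $\rho$ is a ray.
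\end{lemma}

\begin{proof}
The curve $x$ is Lipschitz, and (1) holds outside $Z$. Regard $z$, $\zeta$ and $k=H\zeta$ as functions of $t$ along $\rho$. Then
\[
z\geq0,\qquad \dd z=\zeta\,\dd t,\qquad \dd\zeta=k\,\dd t+\dd\lambda .
\]
At a time $t\in Z$ the function $z$ is minimal, so $\zeta(t-)\leq0\leq\zeta(t+)$. The unit covectors $\xi(t\pm)$ differ by a multiple of $\nu$, so they have the same $\xi'$, and $\zeta(t+)=-\zeta(t-)$ by \eqref{bdyid}. The product rule for functions of bounded variation therefore gives
\begin{equation}\label{zeta2}
\dd(\zeta^2)=\big(\zeta(t+)+\zeta(t-)\big)\,\dd\zeta=2k\zeta\,\dd t .
\end{equation}

Let $t_0\in Z$. If $\zeta(t_0+)>0$, then $z>0$ at all other nearby times, and (3) holds. Otherwise $\rho$ is continuous at $t_0$, with $\zeta(t_0)=0$ and $\lambda(\{t_0\})=0$. Put $k_0=k(t_0)$.

If $k_0>0$, then $\zeta$ is strictly increasing near $t_0$, so $t_0$ is isolated in $Z$. Hence $\lambda=0$ near $t_0$, and (2) holds.

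If $k_0\leq0$, then \eqref{zeta2} gives
\[
\zeta(t)^2=2k_0z(t)+2\int_{t_0}^t(k-k_0)\zeta\,\dd s\leq o(h)\sup_{|s-t_0|\leq h}|\zeta(s)|\qquad\text{for }|t-t_0|\leq h .
\]
Taking the supremum over $t$ shows that $\zeta(t)=o(t-t_0)$. Thus $\int_{t_0}^t\dd\lambda=-k_0(t-t_0)+o(t-t_0)$, and \eqref{mde} gives $\dot\rho(t_0)=H-k_0N$. This is (2).
\end{proof}

\subsection{Construction of an escape function}

\begin{lemma}\label{lem:escape}
Let $Q$ be as in Proposition~\ref{prop:relaxed}. There are $T_0>0$ and $b\in\mathscr C^\infty(\R^{2n+1})$ such that
\[
b=1\ \text{ for }t\leq-T_0,\qquad b=0\ \text{ for }t\geq T_0,\qquad Hb\geq0\ \text{ on }S_Q,\qquad Nb\geq0\ \text{ on }B .
\]
\end{lemma}

\begin{proof}
Call $(\rho_*,V)$ \emph{admissible} if either $\rho_*\in S_Q$ and $V=H(\rho_*)$, or $\rho_*\in B$ and $V=N(\rho_*)$. An \emph{$\eps$-step} is a segment from $\rho$ to $\rho+sV$, $s\geq0$, contained in the open Euclidean ball of center $\rho_*$ and radius $\eps$, for some admissible $(\rho_*,V)$. Let $E_\eps$ be the set of points that can be reached from $\{t<-1/\eps\}$ by a finite chain of $\eps$-steps. It contains this half-space. It is open, because a small translate of a chain is a chain.

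\emph{We claim that $E_\eps\subset\{t\leq1/\eps\}$ for some $\eps>0$.} If not, for every $\eps$ some chain runs from $\{t<-1/\eps\}$ to $\{t>1/\eps\}$. Parametrize it by $t$. An $H$-step takes time $s$. An $N$-step is an instantaneous jump of $\xi$, which we record by a point mass of weight $s$ at that time. We obtain a curve $\rho_\eps=(t,x_\eps,\xi_\eps)$ and a measure $\lambda_\eps\geq0$ on $(-1/\eps,1/\eps)$ such that
\[
\dd\rho_\eps=\big(H(\rho_\eps)+O(\eps)\big)\dd t+\big(N(x_\eps)+O(\eps)\big)\dd\lambda_\eps .
\]
Moreover $\dist(\rho_\eps(t),S_Q)<\eps$ for almost every $t$, and $\dist(x_\eps(t),\partial\Omega)<\eps$ on $\supp\lambda_\eps$.

The function $\zeta(\rho_\eps)$ is uniformly bounded, and its derivative is $O(1)\,\dd t+(1+O(\eps))\,\dd\lambda_\eps$. Hence $\lambda_\eps$ is bounded on each compact interval as $\eps\to0$, and so is the variation of $\rho_\eps$. Also, the $x_\eps$ are uniformly Lipschitz. By the theorems of Helly and Ascoli, along a subsequence, $\rho_\eps\to\rho$ almost everywhere, $x_\eps\to x$ locally uniformly, and $\lambda_\eps\to\lambda$ vaguely. The right-continuous representative of $\rho$ takes values in the closed set $S_Q$ and satisfies the hypotheses of Lemma~\ref{lem:ode}. It is thus a ray that misses $Q$. This contradiction proves the claim.

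Fix such an $\eps$ and set $b=1_{E_\eps}*\phi$, where $\phi\geq0$ is smooth, has integral one, and is supported in the ball of radius $\eps/2$. The first two properties hold with $T_0=\eps+1/\eps$. Let $(\rho_*,V)$ be admissible, $|y|\leq\eps/2$ and $0\leq s|V|<\eps/2$. The segment from $\rho_*-y$ to $\rho_*-y+sV$ is an $\eps$-step, so
\[
1_{E_\eps}(\rho_*-y+sV)\geq1_{E_\eps}(\rho_*-y).
\]
Integrating against $\phi(y)$ gives $b(\rho_*+sV)\geq b(\rho_*)$, and hence $V\cdot\nabla b(\rho_*)\geq0$.
\end{proof}

\section{Polynomial multipliers}\label{sec:mult}

Fix a compact time interval $I$, and let $S^I$ be the compact set $S\cap\{t\in I\}$. In this section $u$ is a finite sum of eigenmodes, hence smooth on $\overline{\LL}$, and $w=\partial_t^{-1}u$. Constants never depend on $u$. We write
\[
\langle f,g\rangle=\int_I\int_\Omega fg\,\dd x\,\dd t,\qquad
\langle f,g\rangle_\partial=\int_I\int_{\partial\Omega}fg\,\frac{\dd\sigma}{|\nu|}\,\dd t,
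\]
where $\dd\sigma$ and $|\nu|$ are Euclidean. The notation $F\approx G$ means $|F-G|\leq C\|u\|_0\|u\|_{-1}$.

\subsection{Symbols and integration by parts}

A \emph{symbol} is a real polynomial $a=\sum_\alpha a_\alpha(t,x)\xi^\alpha$ with coefficients in $\mathscr C^\infty(I\times\overline\Omega)$. It is \emph{tangential} if it is a polynomial in $\xi'$ with such coefficients. Substituting $\xi=\xi'+\zeta\nu$ and reducing the powers of $\zeta$ by \eqref{bdyid}, we can write any symbol as
\begin{equation}\label{division}
a=a_0+a_1\zeta+qp\quad\text{when }x\in\partial\Omega,\qquad a_0,a_1\text{ tangential}.
\end{equation}
The multiplier associated with $a$ is
\[
[a]u=\sum_\alpha a_\alpha(t,x)\,(-\partial_x)^\alpha\,\partial_t^{-|\alpha|}u .
\]
For instance, the symbol $(x-x_0)\cdot\xi$ gives the classical multiplier $-(x-x_0)\cdot\nabla w$.

Let $R_k$ denote any finite sum of terms $f(t,x)\,\partial_x^\alpha\partial_t^ju$, with $f$ smooth and independent of $u$, $j\in\mathbb Z$ and $|\alpha|+j\leq k$. For a smooth vector field $X=X(x)$, acting as $X\cdot\nabla$, the Leibniz rule and the equation give
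\begin{gather}
[a]u=\partial_t[a]w+R_{-1},\qquad [(X\cdot\xi)a]u=-X[a]w+R_{-1},\qquad [pa]u=R_{-1},\label{rules}\\
P[a]u=2\,\partial_t[Ha]u+R_0 .\label{comm}
\end{gather}
To check \eqref{comm}, note that $P$ annihilates every $\partial_t^ju$. Up to lower-order terms, its commutator with a coefficient $f$ is $2(\partial_tf)\partial_t-2A\nabla f\cdot\nabla$, and its commutator with $-\partial_j$ is $-\sum_{k,l}(\partial_ja_{kl})\partial_k\partial_l$. On solutions these act as $2[Hf]\partial_t$ and $2[H\xi_j]\partial_t$.

We have $\xi'_j=X_j\cdot\xi$, where the field $X_j=\partial_j-\nu_jA\nu\cdot\nabla$ is tangent to $\partial\Omega$. Products of these fields preserve the Dirichlet condition, so \eqref{rules} gives
\begin{equation}\label{dirichlet}
[a_0]u=R_{-1}\quad\text{on }I\times\partial\Omega\qquad\text{if $a_0$ is tangential}.
\end{equation}

We also need Rellich's inequality (see \cite{LLT,Lions}). If $f$ is smooth and vanishes on $\partial\LL$, and $J$ is a bounded open interval containing $I$, then
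\begin{equation}\label{rellich}
\|\partial_nf\|_{L^2(I\times\partial\Omega)}\leq C\big(\|f\|_{H^1(J\times\Omega)}+\|Pf\|_{L^2(J\times\Omega)}\big).
\end{equation}
It follows by multiplying $Pf$ by $A\nu\cdot\nabla f$ and a cutoff in time.

\begin{lemma}\label{lem:trace}
$\sup_{t\in I}\|R_k(t)\|_{L^2(\Omega)}+\|R_k\|_{L^2(I\times\partial\Omega)}\leq C\|u\|_k$.
\end{lemma}

\begin{proof}
Replacing $u$ by $\partial_t^ku$, we may take $k=0$. The first bound follows from elliptic regularity: $\|f\|_{H^r(\Omega)}\leq C\|\Lambda^rf\|_{L^2(\Omega)}$ on $D(\Lambda^r)$, for integers $r\geq0$. It also bounds $R_{-1}(t)$ in $H^1(\Omega)$, and hence in $L^2(\partial\Omega)$, by $C\|u\|_0$.

Every $R_0$ has the form $[a]u+R_{-1}$. By \eqref{division}, \eqref{rules} and \eqref{dirichlet}, its trace is, up to an $R_{-1}$, a combination with smooth coefficients of terms
\[
A\nu\cdot\nabla f,\qquad f=X_{j_1}\cdots X_{j_r}\partial_t^{-r-1}u .
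\]
Such an $f$ vanishes on $\partial\LL$ and is an $R_{-1}$. Commuting $P$ with the $X_j$ shows that $Pf$ is an $R_0$. Now apply \eqref{rellich}.
\end{proof}

In particular $\langle R_{-1},R_0\rangle\approx0$ and $\langle R_{-1},R_0\rangle_\partial\approx0$.

\begin{lemma}\label{lem:sym}
For all symbols $a,\tilde a,c$ we have $\langle[ca]u,[\tilde a]u\rangle\approx\langle[a]u,[c\tilde a]u\rangle$. The same holds for $\langle\cdot,\cdot\rangle_\partial$ if $c$ is tangential and $a$ vanishes near the ends of $I$.
\end{lemma}

\begin{proof}
Moving one factor at a time, we may assume $c=X\cdot\xi$, with $X=\partial_j$ in the first case and $X=X_j$ in the second. Put $f=[a]w$ and $g=[\tilde a]w$; both are $R_{-1}$. By \eqref{rules}, the two sides differ, up to a term $\approx0$, by the integral of
\[
\partial_tf\,Xg-Xf\,\partial_tg=\partial_t(f\,Xg)-X(f\,\partial_tg).
\]
The divergence theorem leaves only integrals of products $R_{-1}R_0$. They are taken over $I\times\Omega$, $\partial I\times\Omega$ and $I\times\partial\Omega$ in the first case, and over $I\times\partial\Omega$ in the second. All are $\approx0$ by Lemma~\ref{lem:trace}.
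\end{proof}

\subsection{Two inequalities}

The first inequality handles the interior. Its algebraic part is an elementary case of Schm\"udgen's Positivstellensatz \cite{Schm}, with parameters; we prove it with Bernstein polynomials.

\begin{lemma}\label{lem:garding}
If a symbol $g$ is strictly positive on $S^I$, then $\langle[g]u,u\rangle\geq-C\|u\|_0\|u\|_{-1}$.
\end{lemma}

\begin{proof}
It suffices to write $g=\sum_ig_i^2+qp$ with finitely many symbols. Indeed, \eqref{rules} and Lemma~\ref{lem:sym} then give $\langle[g]u,u\rangle\approx\sum_i\langle[g_i]u,[g_i]u\rangle\geq0$.

Use the variable $\eta=A(x)^{1/2}\xi$, in which $p=|\eta|^2-1$. After adding a large multiple of $p^2$, we may assume that $g>0$ on $I\times\overline\Omega\times[-1,1]^n$. Consider the Bernstein operator of the cube,
\[
\mathsf B_Mf(\eta)=\sum_{k\in\{0,\dots,M\}^n}f\Big(\frac{2k_1}M-1,\dots,\frac{2k_n}M-1\Big)\prod_{j=1}^n\binom M{k_j}\frac{(1+\eta_j)^{k_j}(1-\eta_j)^{M-k_j}}{2^M}.
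\]
For each $r$, it preserves the finite-dimensional space of polynomials of degree at most $r$ in each variable, and tends to the identity on that space as $M\to\infty$ \cite{Lorentz}. So for large $M$ we have $g=\mathsf B_M\tilde g$, where $\tilde g=\mathsf B_M^{-1}g$ is still strictly positive on $I\times\overline\Omega\times[-1,1]^n$.

Thus $g$ is a sum of products of factors $1\pm\eta_j$, with coefficients that are strictly positive smooth functions of $(t,x)$, hence squares. Finally,
\[
2(1\pm\eta_j)=(1\pm\eta_j)^2+\sum_{i\neq j}\eta_i^2-p,
\]
and sums of squares modulo $p$ are stable under sums and products.
\end{proof}

The second inequality handles the boundary. Call a symbol $m$ \emph{good} if
\[
m=m_0+c^2\zeta+qp\quad\text{when }x\in\partial\Omega,\qquad m_0,c\text{ tangential}.
\]

\begin{lemma}\label{lem:green}
Let $m$ be good, and let $\theta(t)$ be smooth and vanish near the ends of $I$. Then $\langle[H(\theta^2m)]u,u\rangle\leq C\|u\|_0\|u\|_{-1}$.
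\end{lemma}

\begin{proof}
Let $a=\theta^2m$. We have $Pw=0$, $w|_{\partial\LL}=0$ and $[\zeta]u=-\nu\cdot A\nabla w$, and the outer unit normal is $-\nu/|\nu|$. Green's formula therefore reads
\[
\langle P[a]u,w\rangle=\langle[a]u,[\zeta]u\rangle_\partial .
\]
By \eqref{comm} and an integration by parts in $t$, the left side is $\approx-2\langle[Ha]u,u\rangle$. By \eqref{rules}, \eqref{dirichlet} and Lemma~\ref{lem:sym}, the right side is
\[
\approx\langle[\theta^2c^2\zeta]u,[\zeta]u\rangle_\partial\approx\langle[\theta c\zeta]u,[\theta c\zeta]u\rangle_\partial\geq0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:relaxed}}\label{sec:relaxed}

We first replace the escape function by a good symbol. We use Weierstrass' theorem in the following form: a function smooth near a compact set can be approximated on that set by polynomials, uniformly together with its first derivatives.

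\begin{lemma}\label{lem:approx}
Let $b$ be smooth with $Nb\geq0$ on $B$. There are good symbols $m$ for which $m-b$ and its first derivatives are arbitrarily small on $S^I$.
\end{lemma}

\begin{proof}
Since $N\zeta=1$ on $B$, approximating $b$ plus a small positive multiple of $\zeta$ gives a polynomial $a$ which is as close to $b$ as required and satisfies $Na>0$ on $B\cap\{t\in I\}$. Decompose $a$ as in \eqref{division}.

At a point of $S^I$ with $x\in\partial\Omega$, the number $a_1$ is the mean of $Na$ on the chord from $\xi'-\zeta\nu$ to $\xi'+\zeta\nu$. (If $\zeta=0$, it is the value of $Na$, since $Np=2\zeta$.) This chord lies in $B$, so $a_1>0$ there. By compactness, $a_1+Kz>0$ on all of $S^I$ for some constant $K$.

Regard $\sqrt{a_1+Kz}$ as a function of $(t,x,\xi')$, and approximate it by a polynomial on the compact image of $S^I$. This gives a tangential symbol $c$ for which $c^2-a_1-Kz$ and its first derivatives are arbitrarily small on $S^I$. The symbol
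\[
m=a+\zeta\,(c^2-a_1-Kz)
\]
equals $a_0+c^2\zeta+qp$ when $x\in\partial\Omega$, so it is good.
\end{proof}

Now take $b$ and $T_0$ from Lemma~\ref{lem:escape}. Let $I=[-T_0-1,T_0+1]$ and $\delta=1/(4|I|)$. Choose a smooth $\theta(t)$, supported in the interior of $I$ and equal to $1$ on $[-T_0,T_0]$. Then $\psi=(\theta^2)'b=(\theta^2)'1_{\{t<0\}}$ is a smooth function of $t$ alone, with integral one, and
\[
H(\theta^2b)=\psi+\theta^2Hb\geq\psi\quad\text{on }S_Q .
\]
By Lemma~\ref{lem:approx}, there is a good symbol $m$ with $H(\theta^2m)-\psi+\delta>0$ on $S^I\cap S_Q$. The points of $S^I$ where this inequality fails form a compact set lying over $Q$. Hence, for some $\chi\in\mathscr C_c^\infty(Q)$,
\[
g=H(\theta^2m)-\psi+\delta+\chi^2>0\quad\text{on }S^I .
\]
Lemmas~\ref{lem:garding} and~\ref{lem:green}, together with $\|u(t)\|_{L^2}\leq\|u\|_0$, give
\[
\langle\psi u,u\rangle\leq\tfrac14\|u\|_0^2+\|\chi u\|_{L^2(\LL)}^2+C\|u\|_0\|u\|_{-1}.
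\]
On the other hand, $\|u\|_0^2=\|u(t)\|_{L^2}^2+\|\Lambda w(t)\|_{L^2}^2$ and $\partial_tu=-\Lambda^2w$, so
\[
2\|u(t)\|_{L^2}^2=\|u\|_0^2+\frac{\dd}{\dd t}\int_\Omega uw\,\dd x .
\]
Integrating against $\psi$ gives $\langle\psi u,u\rangle\approx\frac12\|u\|_0^2$. Therefore
\[
\tfrac14\|u\|_0^2\leq\|\chi u\|_{L^2(\LL)}^2+C\|u\|_0\|u\|_{-1}.
\]
This yields \eqref{relaxed} for finite sums of eigenmodes, and then on $\HH^0$ by density. \qed

\subsection{Proof of Proposition \ref{prop:bdy}}\label{sec:bdy}

Let $B_\Sigma$ be the closed set of points of $B$ with $(t,x)\notin\Sigma$. We make three changes.

In Lemma~\ref{lem:escape}, allow $N$-steps only for $\rho_*\in B_\Sigma$. The limit ray still misses $Q$, and now $\lambda=0$ near every time at which $(t,x(t))\in\Sigma$. Near such a time the ray is an integral curve of $H$ that stays over $\overline\Omega$. So it meets $\Sigma$ at no nondiffractive point, contrary to the hypothesis. We obtain $b$ as before, except that $Nb\geq0$ holds only on $B_\Sigma$.

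In Lemma~\ref{lem:approx}, we then get $Na>0$ on $B_\Sigma\cap\{t\in I\}$. Choose $\chi_1\in\mathscr C_c^\infty(\Sigma)$ such that $Na+\chi_1^2>0$ on $B\cap\{t\in I\}$, and extend it smoothly to $\overline{\LL}$. Using $a_1+\chi_1^2$ in place of $a_1$ in the choice of $K$, $c$ and $m$, we obtain
\[
m=a_0+(c^2-\chi_1^2)\zeta+qp\quad\text{when }x\in\partial\Omega .
\]

In Lemma~\ref{lem:green}, the upper bound acquires the term $\frac12\langle\theta^2\chi_1^2[\zeta]u,[\zeta]u\rangle_\partial$. On $\partial\LL$, the function $[\zeta]u$ is a smooth multiple of $\partial_nw$, so this term is at most $C\|\chi_1\partial_nw\|_{L^2(\partial\LL)}^2$. The rest of Section~\ref{sec:relaxed} is unchanged. \qed

\section{Extensions and perspectives}\label{sec:end}

\subsection{The geometric control condition}
For $\OO=\Omega$, Theorems~\ref{thm:int} and~\ref{thm:bdy} are the interior and boundary observability theorems of \cite{BLR} for \eqref{wave}. Proposition~\ref{prop:relaxed} also gives the high-frequency estimate for the time-dependent observation sets of \cite{LLTT}, in the Dirichlet case.

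\subsection{Limits of the method}
The Dirichlet condition enters through \eqref{dirichlet}, \eqref{rellich} and Green's formula, and we make no claim about other boundary conditions. Nor do we treat the microlocal refinements in \cite[Section 4]{DEZ}. The degree of the multiplier comes from compactness and approximation; it would be interesting to bound it in terms of the geometry.

\end{document}
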